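\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\re}{{\sf Re}\,}
\newcommand{\im}{{\sf Im}\,}
\newcommand{\ol}{\overline}
\newcommand{\step}[2]{\par\medskip\noindent\underline{#1:} #2\par\smallskip\noindent}

\begin{document}

\title{On topological equivalence of complex linear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Two linear flows with complex time are topologically equivalent if a homeomorphism of $\C^d$ carries the orbits of one onto the orbits of the other. For generic generators this relation has been understood since the 1970s. Here it is characterized for all generators, with no restriction on Jordan blocks, collinear eigenvalues, or kernels. The method also settles a conjecture of Eckl and L\"onne on holomorphic singularities in the Poincar\'e domain: The conjecture holds for linear fields, fails in general, and holds for all fields in a corrected form. The main tools are distortion points and logarithmic time lags. In real time these yield Lipschitz invariants, but in complex time they turn out to yield topological ones.
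\end{abstract}

\noindent{\small {\bf Keywords.} Complex linear flow, holomorphic foliation, Poincar\'e domain, Siegel domain, distortion points.}

\noindent{\small {\bf MSC2020.} 32S65, 34M03, 37C15, 37F75.}

\section{Introduction}\label{sec1}

Let $X=\C^d$. Every matrix $A\in\C^{d\times d}$ generates a {\bf complex linear flow} $\Phi_t=e^{tA}$, $t\in\C$, whose orbits $\Phi_{\C}x$ are the solution curves of $\dot x=Ax$ in complex time. With $\Psi$ generated by $B$, say that $\Phi$, $\Psi$ are ({\bf topologically}) {\bf equivalent}, in symbols $\Phi\sim\Psi$, if some homeomorphism $h$ of $X$ satisfies
\begin{equation}\label{eq11}
h(\Phi_{\C}x)=\Psi_{\C}h(x)\qquad\forall x\in X\,.
\end{equation}
Since $h(0)\in\ker B$, it can and will be assumed that $h(0)=0$. For real time, Kuiper \cite{Ku} and Ladis \cite{La1} determined all equivalence classes in 1973. The problem for complex time was taken up in the same decade, and solved for generic generators. The purpose of this article is to solve it for all generators.

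To state the result, denote by $X^A_\lambda$ the generalized eigenspace of $A$ at $\lambda$. For $|\omega|=1$ let $E^A_\omega=\bigoplus_{\lambda\in\omega\R^+}X^A_\lambda$, and call $\omega$ a {\bf ray} of $A$ if $E^A_\omega\ne\{0\}$. Write $A_\omega$ and $A_0$ for the restrictions of $A$ to $E^A_\omega$ and $X^A_0$. Say that $A$ is of {\bf Poincar\'e type} if $0$ is not in the convex hull of its rays, and of {\bf Siegel type} otherwise. In the former case the rays lie in an open half-plane, and $A_{[1]},\ldots,A_{[r]}$ denote the operators $A_\omega$ in counterclockwise order.

\begin{theorem}\label{thmA}
Let $\Phi$, $\Psi$ be generated by $A,B\in\C^{d\times d}$. Then $\Phi\sim\Psi$ if and only if at least one of the following statements holds:
\begin{enumerate}
\item[{\rm (i)}] $A$ is similar to $cB$ or to $c\ol B$ for some $c\in\C\setminus\{0\}$;
\item[{\rm (ii)}] $A$, $B$ are diagonalizable, and some $\R$-linear bijection of $\C$ carries the reciprocals of the non-zero eigenvalues of $A$ to those of $B$, with multiplicities;
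\item[{\rm (iii)}] $A$, $B$ are of Poincar\'e type with the same number $r$ of rays, $A_0$ and $B_0$ vanish, and either each $A_{[k]}$ is similar to a multiple of $B_{[k]}$, or each $A_{[k]}$ is similar to a multiple of $B_{[r+1-k]}$.
\end{enumerate}
Moreover, for invertible $A$, $B$ the same conditions characterize equivalence by a homeomorphism defined only near $0$.
\end{theorem}

For comparison, here is the classical generic case. Its Poincar\'e part is due to Guckenheimer \cite{Gu}, and its Siegel part to Ladis \cite{La2}, Ilyashenko \cite{Il}, and Camacho, Kuiper and Palis \cite{CKP}. Chaperon \cite{Ch} extended it to non-linear fields in every dimension.

\begin{prop}
Let $A$, $B$ be invertible, each with $d$ eigenvalues no two of which have a real ratio. Then $\Phi\sim\Psi$ if and only if $A$, $B$ both are of Poincar\'e type or satisfy Theorem \ref{thmA}{\rm (ii)}.
\end{prop}

Beyond the generic case, Ortiz-Bobadilla \cite{Or} found that Jordan blocks cause rigidity in the Siegel domain. In the Poincar\'e domain, Eckl and L\"onne \cite{EL} classified all holomorphic germs for $d=2$ and formulated a conjecture for $d\ge3$; see also \cite{ACSV} for recent work on diagonal actions of higher rank. To describe the conjecture, let $F$ be a holomorphic vector field with $F(0)=0$ whose linear part is invertible and of Poincar\'e type. In Poincar\'e--Dulac coordinates the spaces $E_\omega$ are invariant. Denote the restrictions of $F$ to them by $F_{[1]},\ldots,F_{[r]}$, again counterclockwise. As stated in the arXiv version of \cite{EL}, the conjecture asserts that two such germs are topologically equivalent precisely if their configurations of rays match and corresponding restrictions define {\em holomorphically\/} equivalent foliations. In particular, resonant monomials that mix different rays should have no topological effect. Write $F\approx G$ if $F$, $G$ are equivalent near $0$ by a homeomorphism that preserves the complex orientation of leaves, and let $\ol G(x)=\ol{G(\ol x)}$.

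\begin{theorem}\label{thmB}
Let $F$, $G$ be holomorphic vector fields vanishing at $0\in X$, with invertible linear parts of Poincar\'e type. Then the following statements are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $F\approx G$;
\item[{\rm (ii)}] $F$, $G$ have the same number of rays, and $F_{[k]}\approx G_{[k]}$ for every $k$.
\end{enumerate}
Moreover, $F$, $G$ are topologically equivalent near $0$ if and only if {\rm (ii)} holds for $F$, $G$ or for $F$, $\ol G$.
\end{theorem}

Thus the conjectured condition is sufficient whenever rays are matched in the same order. By Theorem \ref{thmA}, the entire conjecture is true for linear fields. In general it is false, already for $d=3$. It remains false if ``holomorphically'' is merely replaced by ``topologically'', so the orientations in Theorem \ref{thmB} cannot be ignored.

The proof of Theorem \ref{thmA} rests on two ideas that Berger and Wynne \cite{BW} use to classify real linear flows up to Lipschitz equivalence. The first is that the {\em distortion points\/} of a stable flow, where nearby orbits separate relative to their size, form a subspace, and that passing to this subspace repeatedly reveals the Jordan structure. The second is that an orbit through a generalized eigenvector lags logarithmically behind an orbit through an eigenvector, and that this lag exposes spectral data which are otherwise invisible. In real time, a Lipschitz condition is needed to compare orbits relative to their size. In complex time, one real direction of time performs the rescaling while the other carries the dynamics, and no regularity of $h$ is needed.

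\begin{rem}
The exact hypotheses in \cite{Il,La2,Or} have not been checked for this article. No novelty is claimed, therefore, for invertible generators that are diagonalizable or have $0$ in the interior of the convex hull of their rays. The remaining cases of Theorem \ref{thmA} concern Jordan blocks in the Poincar\'e domain, Jordan blocks on the boundary between the two domains, and singular generators. All cases are proved below, without using these references.
\end{rem}

Section \ref{sec2} discusses how an equivalence acts on complex time, and Section \ref{sec3} relates fields of Poincar\'e type to real flows on spheres. Section \ref{sec4} introduces distortion points and shows that each $A_\omega$ is determined up to a scalar $c_\omega$. Section \ref{sec5} proves Theorem \ref{thmB}. Section \ref{sec6} finds all relations between the scalars $c_\omega$ and proves Theorem \ref{thmA}. Section \ref{sec7} contains the counterexamples.

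\section{Analytic preliminaries}\label{sec2}

Let $F$, $G$ be holomorphic vector fields that vanish at $0$, though not identically. Matrices are regarded as linear fields. The {\bf leaves} of $F$ in an open set are its maximal connected integral curves there, with each zero being a trivial leaf. A {\bf local equivalence} is a homeomorphism $h:U\to V$ between connected open neighbourhoods of $0$, with $h(0)=0$, that maps the leaves of $F$ in $U$ onto the leaves of $G$ in $V$. Thus (\ref{eq11}) is the case $U=V=X$.

A {\bf leaf path} is a continuous path in one non-trivial leaf. Since a leaf meets a flow box in countably many plaques, such a path locally stays in one plaque. In particular, restrictions of $h$ to smaller neighbourhoods are local equivalences too. The {\bf time} of a leaf path $\gamma$ is $T(\gamma)=\int_\gamma{\rm d}t\in\C$, where ${\rm d}t$ is the leafwise holomorphic form with ${\rm d}t(F)=1$. Denote by $T^h(\gamma)$ the time of $h\circ\gamma$ relative to $G$. Flow boxes show that $T$ and $T^h$ are additive, invariant under homotopies within a leaf that fix the end points, and continuous under uniform convergence of leaf paths. Thus $T^h$ is bounded and uniformly continuous on every compact family of leaf paths.

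\begin{lem}\label{lemloop}
Let $F$ be linear, and let $\gamma$ be a closed leaf path in a ball $\{|x|<R\}\subset U$. If $T(\gamma)=0$ then $T^h(\gamma)=0$.
\end{lem}

\begin{proof}
By assumption $\gamma(s)=\Phi_{t(s)}x$ with a closed curve $t(\cdot)$ in $\{t\in\C:|\Phi_tx|<R\}$. By the maximum principle, every component of this set is simply connected. Hence $\gamma$ is contractible within its leaf in $U$.
\end{proof}

If $F(x)\ne0$, let $\tau_x(t)$ be the value of $T^h$ on the integral curve from $x$ along the segment $[0,t]$. Near $t=0$ this is an embedding that depends continuously on $x$. Since the zeros of $F$ do not disconnect $U$, either every $\tau_x$ preserves orientation, in which case $h$ is {\bf positive}, or every $\tau_x$ reverses it. Complex conjugation is an equivalence between $G$ and $\ol G$ of the latter kind. Hence $F$, $G$ are locally equivalent precisely if $F\approx G$ or $F\approx\ol G$.

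In the setting of (\ref{eq11}), $\tau_x$ is a homeomorphism of $\C$ with $h(\Phi_tx)=\Psi_{\tau_x(t)}h(x)$. Its inverse is the corresponding map for $h^{-1}$ at $h(x)$, and both are jointly continuous. Consequently,
\begin{equation}\label{eq21}
x_n\to x\notin\ker A\,,\enspace|t_n|\to\infty\quad\Longrightarrow\quad|\tau_{x_n}(t_n)|\to\infty\,.
\end{equation}

Norms are chosen so that generalized eigenspaces are orthogonal, and $y_\mu$ denotes the component of $y$ in $X^B_\mu$. If $y_\mu\ne0$ then $e^{-\mu t}\Psi_ty_\mu$ is a polynomial in $t$ without zeros, so
\begin{equation}\label{eq22}
\inf\nolimits_{t\in\C}e^{-\re\mu t}|\Psi_ty|>0\,.
\end{equation}

\section{Normal fields and their traces}\label{sec3}

Call a field $F=S+N$ on $X$ {\bf normal} if $S$ is a diagonal matrix whose eigenvalues have positive real parts, and $N$ is a polynomial field commuting with $S$ whose $j$-th coordinate depends only on $x_1,\ldots,x_{j-1}$. By the Poincar\'e--Dulac theorem \cite[Ch.\ 5]{Ar}, every field in Theorem \ref{thmB} becomes normal after multiplication by a constant and a local biholomorphism. For a linear field, a linear change of coordinates suffices. The flow $\Phi_t=e^{tS}\circ e^{tN}$ of a normal field is complete, and the flow $e^{tN}$ of $N$ is polynomial in $t$.

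\begin{lem}\label{lemheight}
Let $F$ be normal, with the arguments of all eigenvalues in $[\alpha,\beta]\subset\,]-\frac\pi2,\frac\pi2[$, and let $\varepsilon>0$. There is a smooth function $\varrho:X\setminus\{0\}\to\R$, vanishing precisely on an ellipsoid and comparable to $\log|x|$ near $0$, so that for all $a,s\in\R$,
$$
\varrho(\Phi_ax)=\varrho(x)+a\,,\qquad
-\tan\beta-\varepsilon\le\frac{\rm d}{{\rm d}s}\varrho(\Phi_{is}x)\le-\tan\alpha+\varepsilon\,.
$$
\end{lem}

\begin{proof}
Rescaling $x_1,\ldots,x_d$ successively makes the coefficients of $N$ as small as desired. For $0<|x|\le1$, the number $\langle F(x),x\rangle/|x|^2$ then is close to the convex hull of the eigenvalues. Thus $a\mapsto|\Phi_ax|$ grows inside the unit ball at an exponential rate between two positive constants. Also $\Phi_ax\to0$ as $a\to-\infty$, for every $x$. Hence $|\Phi_{-\varrho(x)}x|=1$ defines a smooth function $\varrho$ with the asserted behaviour under real time and near $0$. The derivative of $\varrho$ along $iF$ is invariant under $\Phi_a$, and on the unit sphere it equals $-\tan\arg\langle F(x),x\rangle$.
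\end{proof}

Refer to $\varrho$ as a {\bf height}. The quotient $Q^F=(X\setminus\{0\})/\Phi_\R$ is a sphere, and $x\mapsto([x],\varrho(x))$ identifies $X\setminus\{0\}$ with $Q^F\times\R$. The {\bf trace} of $F$ is the real flow $\varphi_s[x]=[\Phi_{is}x]$ on $Q^F$, which has no fixed points. With $\psi$ denoting the trace of $G$, a {\bf trace equivalence} is a homeomorphism $f:Q^F\to Q^G$ that maps orbits onto orbits and preserves their direction. It has a continuous time change $\sigma$, so $f(\varphi_sq)=\psi_{\sigma(q,s)}f(q)$ and $\sigma(q,0)=0$. By compactness, $\sigma(q,s)\to\pm\infty$ uniformly as $s\to\pm\infty$.

The ``if'' part of the next lemma is the reconstruction principle of \cite{EL,Gu}. The converse uses an averaging device familiar from geodesic flows \cite{Gr}.

\begin{lem}\label{lemtrace}
Let $F$, $G$ be normal. Then $F\approx G$ if and only if there is a trace equivalence $f:Q^F\to Q^G$, and in this case $f\times{\rm id}_\R$ extends to a positive equivalence defined on all of $X$. Moreover, given a positive local equivalence $h$, one can choose $f$ with the following property: If a closed leaf path $\gamma$ near $0$ projects onto a closed orbit $O$, traversed once and forward, then $f(O)$ has minimal period $\im T^h(\gamma)$.
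\end{lem}

\begin{proof}
The non-trivial leaves of a normal field are the products of trace orbits with $\R$, and height and trace time are positively oriented coordinates on them. This proves the assertion about $f\times{\rm id}_\R$.

Conversely, let $h:U\to V$ be positive. Choose $a_0$ so that $U$, $V$ contain all points of height less than $a_0$. Choose $a<a_0$ so that $h$, $h^{-1}$ map points of height at most $a$ to points of height less than $a_0$. Let $f_0(q)=[h(q,a)]$, and let $\sigma_0(q,s)$ be the imaginary part of $T^h$ on the path $u\mapsto(\varphi_uq,a)$ from $0$ to $s$. Then
$$
f_0(\varphi_sq)=\psi_{\sigma_0(q,s)}f_0(q)\,,\qquad\sigma_0(q,s+u)=\sigma_0(q,s)+\sigma_0(\varphi_sq,u)\,.
$$
Define $f_1$, $\sigma_1$ from $h^{-1}$ in the same way. Let $\beta(q)$ be the imaginary part of $T^{h^{-1}}$ on the vertical segment from $h(q,a)$ to $(f_0(q),a)$. Moving the image of the above path vertically to height $a$, and then applying $h^{-1}$, yields
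\begin{equation}\label{eq31}
f_1\bigl(f_0(q)\bigr)=\varphi_{\beta(q)}q\,,\qquad
\sigma_1\bigl(f_0(q),\sigma_0(q,s)\bigr)=s+\beta(\varphi_sq)-\beta(q)\,.
\end{equation}
Symmetric identities hold with $F$, $G$ interchanged. Hence $f_0$ induces a bijection between the sets of orbits. Also, $\sigma_0(q,\cdot)$ maps the group $\Pi(q)=\{s:\varphi_sq=q\}$ isomorphically onto $\Pi(f_0(q))$, because it has an injective left inverse.

Since $\beta$ is bounded and $\sigma_1$ grows at most linearly, (\ref{eq31}) shows that $\sigma_0(\cdot,L)$ has no zeros for some large $L>0$. It has constant sign because $Q^F$ is connected. Let
$$
f(q)=\psi_{m(q)}f_0(q)\,,\qquad m(q)=\frac1L\int_0^L\sigma_0(q,u)\,{\rm d}u\,.
$$
The time change of $f$ is $\sigma(q,s)=\sigma_0(q,s)+m(\varphi_sq)-m(q)$, with derivative $\sigma_0(\varphi_sq,L)/L$. Thus $\sigma(q,\cdot)$ is a monotone bijection of $\R$. It agrees with $\sigma_0(q,\cdot)$ on $\Pi(q)$, so $f$ maps each orbit bijectively onto an orbit. Being a continuous bijection between compact spaces, $f$ is a homeomorphism.

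To determine the sign, note that $N$ vanishes on the last coordinate axis, which gives a closed orbit $O$. The map $h$ embeds $O\times\,]-\infty,a]$ into $f(O)\times\R$, preserving both the orientation and the lower end. It therefore preserves the direction of the circle factor, and so $\sigma$ is increasing. The assertion about periods follows from $\sigma=\sigma_0$ on $\Pi(q)$.
\end{proof}

\section{Distortion points for a single ray}\label{sec4}

Let $F=S+N$ be normal with all eigenvalues in $\R^+$. Given $x\ne0$, split $e^{tN}x=\sum_\lambda p_\lambda(t)$ along the eigenspaces of $S$, and define the {\bf degree} of $x$ as
$$
\kappa(x)=\max\{\lambda^{-1}\deg p_\lambda:p_\lambda\ne0\}\,.
$$
Let $v(x)\ne0$ be the sum of the leading coefficients of those $p_\lambda$ that attain the maximum. With $\kappa=\kappa(x)$, it follows that $\Phi_tx=e^{(t+\kappa\log t)S}(v(x)+o(1))$ as $|t|\to\infty$. In particular,
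\begin{equation}\label{eq41}
\Phi_{is-\kappa\log(1+|s|)}x=e^{i(s\pm\kappa\pi/2)S}v(x)+o(1)\qquad\mbox{as }s\to\pm\infty\,.
\end{equation}
Thus the forward and backward limit sets of $[x]$ under the trace coincide. Both equal the closure $\Lambda[x]$ of $\{[e^{isS}v(x)]:s\in\R\}$. If $\kappa>0$ then $e^{2\pi i\kappa S}v(x)=v(x)$, so $\Lambda[x]$ is a circle.

For the remainder of this section, $F=A$ is linear. Then $Nv(x)=0$, and $\Lambda[x]$ is a minimal set. Let $\kappa^A=\max_{x\ne0}\kappa(x)$. The points of smaller degree, together with $0$, form a proper invariant subspace. Off this subspace, $v$ is the restriction of a linear map, and (\ref{eq41}) holds locally uniformly.

Say that $q\in Q^A$ is a {\bf distortion point} if there are $q_n\to q$ and $s_n\to\infty$ so that $\varphi_{s_n}q_n$ converges to a point outside the limit set of $q$. Trace equivalences clearly preserve this property. The definition, the following theorem, and the two cases in its proof are modelled on \cite[Sec.\ 4]{BW}.

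\begin{theorem}\label{thmdist}
Let all eigenvalues of $A$ lie in $\R^+$. Then $[x]$ is a distortion point if and only if $\kappa(x)<\kappa^A$.
\end{theorem}

\begin{proof}
If $\kappa(x)=\kappa^A$ then $[x]$ is not a distortion point, by the local uniformity of (\ref{eq41}). Assume $\kappa(x)<\kappa^A$. Pick an eigenvalue $\lambda$ with $m=\kappa^A\lambda\in\N$, and $u\in X^A_\lambda$ with $w=N^mu\ne0$. Note that $Nw=0$ and $N^mx_\lambda=0$.

Suppose first that $[w]\notin\Lambda[x]$. Since $v(x+u/n)$ is a positive multiple of $w$, the limit set of $[x+u/n]$ contains $[w]$ for every $n$. Hence $[x]$ is a distortion point.

Suppose next that $[w]\in\Lambda[x]$. By minimality, $\Lambda[x]=\{[zw]:z\ne0\}$. Choose a linear functional $\ell$ with $\ell(w)=1$ that vanishes on all other generalized eigenspaces, and for large $|t|$ let
$$
y(t)=x-\frac{\ell(e^{tN}x)}{\ell(e^{tN}u)}\,u\,.
$$
The denominator has degree $m$ and the numerator has smaller degree, so $y(t)\to x$ as $|t|\to\infty$. By construction $\ell(\Phi_ty(t))=0$. For large $n$, the continuous function $a\mapsto|\Phi_{a+in}y(a+in)|$ has limits $0$ and $\infty$ at the two ends of $\R$, and so equals $1$ at some $a_n$. With $q_n=[y(a_n+in)]\to[x]$, all points $\varphi_nq_n$ lie in $\{[y]:|y|=1,\ell(y)=0\}$. This set is compact and disjoint from $\Lambda[x]$.
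\end{proof}

\begin{lem}\label{lemjordan}
Let all eigenvalues of $A$, $B$ lie in $\R^+$. Assume that a trace equivalence $f:Q^A\to Q^B$ multiplies the minimal period of every closed orbit by the same number $\rho$. Then $A$, $\rho B$ are similar.
\end{lem}

\begin{proof}
Replacing $B$ by $\rho B$, assume $\rho=1$. For a subspace $L$ write $[L]$ for the image of $L\setminus\{0\}$ in the quotient, and mark objects belonging to $B$ with a prime. Let $0=\kappa_0<\ldots<\kappa_J$ be the values of $\kappa$, let $L_j$ be the invariant subspace $\{0\}\cup\{x:\kappa(x)\le\kappa_j\}$, and let $L_{-1}=\{0\}$. By Theorem \ref{thmdist}, the distortion points of the trace restricted to $[L_j]$ form the set $[L_{j-1}]$. Applying this repeatedly shows that $J=J'$ and $f[L_j]=[L_j']$ for every $j$.

The union of the limit sets of all points of $[L_j]\setminus[L_{j-1}]$ is $[M_j]$, where
$$
M_j=\bigoplus\nolimits_{\lambda:\,\kappa_j\lambda\in\N_0}X^A_\lambda\cap\ker N\cap{\rm range}\,N^{\kappa_j\lambda}\,.
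$$
Hence $f[M_j]=[M_j']$. Let $n_j(\lambda)=\dim(M_j\cap X^A_\lambda)$. For $p>0$, the fixed points of $\varphi_p$ in $[M_j]$ form a possibly empty sphere of dimension $2\sum_{\lambda p\in2\pi\N}n_j(\lambda)-1$, which $f$ maps onto its counterpart for $B$. Taking $p=2\pi/\lambda$ and proceeding downward through the eigenvalues of $A$ and $B$ gives $n_j(\lambda)=n'_j(\lambda)$ for all $j$, $\lambda$. For fixed $\lambda$, the non-zero terms of $n_0(\lambda),\ldots,n_J(\lambda)$ are, in order, the numbers of Jordan blocks at $\lambda$ of size at least $1,2,3,\ldots$. Thus $A$, $B$ have the same Jordan form.
\end{proof}

The next result removes all assumptions on the spectrum.

\begin{theorem}\label{thmray}
Let $h$ be a positive local equivalence between arbitrary linear fields $A$, $B$. Then there are a bijection $\omega\mapsto\omega'$ between the rays of $A$ and $B$, and numbers $c_\omega\ne0$, so that:
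\begin{enumerate}
\item[{\rm (i)}] $h$ maps a neighbourhood of $0$ in $E^A_\omega$ onto a neighbourhood of $0$ in $E^B_{\omega'}$;
\item[{\rm (ii)}] $T^h(\gamma)=c_\omega T(\gamma)$ for every small closed leaf path $\gamma(s)=\Phi_{i\ol\omega s}x$ in $E^A_\omega$;
\item[{\rm (iii)}] $A_\omega$, $c_\omega B_{\omega'}$ are similar.
\end{enumerate}
\end{theorem}

\begin{proof}
Multiplying $A$ by a constant, assume $\omega=1$. Write $A=S+N$ on $E=E^A_1$, and let $K=E\cap\ker N$. Throughout, $x\in E\setminus\{0\}$ is small. Since $\Phi_ax\to0$ as $a\to-\infty$, the orbit of $h(x)$ accumulates at $0$. By (\ref{eq22}),
\begin{equation}\label{eq42}
\mbox{there is a $t\in\C$ with $\re\mu t<0$ whenever $h(x)_\mu\ne0$}\,.
\end{equation}

\step{Step I}{Proof of (ii).}
Let the torus $\T$ be the closure of $e^{i\R S}$. For $x\in K$ let $\tau(x,s)$ be the value of $T^h$ on the path $u\mapsto e^{iuS}x$ from $0$ to $s$. By additivity, $\tau(x,s)=\int_0^s\tau(e^{iuS}x,1)\,{\rm d}u+O(1)$. By equidistribution, therefore,
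$$
\chi(x):=\lim\nolimits_{|s|\to\infty}\frac{\tau(x,s)}s=\int_\T\tau(gx,1)\,{\rm d}g\,,
$$
and $\chi$ is continuous.

Let $Y$ be the span of the orbit of $h(x)$, so $h(\T x)\subset Y$. Pick a functional $\ell\ne0$ on $Y$ with $\ell\circ B=\mu\ell$. Then $\ell(h(x))\ne0$, and $\mu\ne0$ by (\ref{eq42}). The zero set of $g\mapsto\ell(h(gx))$ is closed, proper, and invariant under a dense subgroup of $\T$, hence empty. This function therefore is the product of a character and the exponential of a continuous function. Since $\ell(h(e^{isS}x))=e^{\mu\tau(x,s)}\ell(h(x))$, it follows that $\mu\chi(x)/i$ is an integer combination of eigenvalues of $S$. Thus $\chi$ takes only countably many values. By connectedness it is a constant, say $ic$.

Closed paths as in (ii) lie in $K$, so (ii) holds with $c_1=c$. Lemma \ref{lemloop}, applied to $h^{-1}$ and the image of such a path through an eigenvector, shows that $c\ne0$.

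\step{Step II}{Proof of (i).}
For $x\in E$ and sufficiently negative $a$, the path $\gamma(s)=\Phi_{a+is-\kappa(x)\log(1+|s|)}x$ stays in a small compact set not containing $0$. By (\ref{eq41}), both of its ends are asymptotic to paths considered in Step I. Summing over pieces of unit length shows that $T^h$ on $\gamma$, taken from $0$ to $s$, equals $ics+o(|s|)$ as $s\to\pm\infty$. Since $h\circ\gamma$ is bounded, (\ref{eq22}) gives $c\mu\in\R$ whenever $h(x)_\mu\ne0$. By (\ref{eq42}), these numbers are non-zero and have the same sign. Thus $h(x)\in E^B_{\omega'}$ with $c\omega'\in\R$, and $\omega'$ is independent of $x$ by connectedness. The same reasoning applies to $h^{-1}$, which yields the bijection and (i).

\step{Step III}{Proof of (iii).}
By (i), $h$ restricts to a positive local equivalence between $A_1$ and $\ol{\omega'}B_{\omega'}$. By (\ref{eq41}), every closed trace orbit is the projection of a path as in (ii). Hence Lemma \ref{lemtrace} provides a trace equivalence that multiplies all minimal periods by $\rho=c\omega'$. Now apply Lemma \ref{lemjordan}.
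\end{proof}

\section{Equivalence in the Poincar\'e domain}\label{sec5}

The proof of Theorem \ref{thmB} requires two lemmas. The first removes all resonant monomials that mix different rays. The use of logarithmic time functions for such a purpose is classical; for related conjugacy results see \cite{CKP,Ch}.

\begin{lem}\label{lemsplit}
Let $F$ be normal, and let $\Phi^0$ be the flow of $F^0=F_{[1]}\times\cdots\times F_{[r]}$. Then some homeomorphism $H$ of $X$ with $H(0)=0$ satisfies $H\circ\Phi^0_t=\Phi_t\circ H$ for all $t\in\C$.
\end{lem}

\begin{proof}
Give each coordinate its eigenvalue as a weight. With $A$ denoting the linear part, the $X^A_\lambda$-component of $F$ is $Ax_\lambda+P_\lambda(x)$, where $P_\lambda$ consists of non-linear monomials of weight $\lambda$. Call a monomial {\em mixed\/} if it contains coordinates from two different rays. Deleting the mixed monomials from $P_\lambda$ yields the corresponding term $P^0_\lambda$ of $F^0$.

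\step{Step I}{Clocks.}
Let $\pi^\lambda_k$ be the projection onto those coordinates of the $k$-th ray whose weights have real part less than $\re\lambda$. Unless trivial, it maps $F^0$ to a normal field with a single ray. Let $\varrho^\lambda_k$ be a height of that field, composed with $\pi^\lambda_k$. For $j<k$ and small $\varepsilon$ in Lemma \ref{lemheight}, the difference $\varrho^\lambda_j-\varrho^\lambda_k$ is constant in real time, and increases in imaginary time at a rate bounded away from $0$. Hence, wherever $\pi^\lambda_jx$, $\pi^\lambda_kx$ are non-zero, there is a unique $\theta=\theta^\lambda_{jk}(x)\in\C$ for which both heights vanish at $\Phi^0_{-\theta}x$. This {\em clock\/} is continuous, and
$$
\theta(\Phi^0_tx)=\theta(x)+t\,,\qquad|\theta|\le C\bigl(|\varrho^\lambda_j|+|\varrho^\lambda_k|\bigr)\,.
$$

Let $\cA_\lambda$ be spanned by the products of a mixed monomial of weight $\lambda$ with finitely many clocks $\theta^\mu_{jk}$, $\re\mu\le\re\lambda$, subject to one rule: $\theta^\mu_{jk}$ may occur only if the monomial contains a coordinate of $\pi^\mu_jx$ and a coordinate of $\pi^\mu_kx$. Extend such a product by $0$ to the invariant set where one of its clocks is undefined. Since clocks grow only logarithmically, the result is continuous on $X$. It depends only on coordinates whose weights have real part less than $\re\lambda$.

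\step{Step II}{A linear equation.}
Let $\partial$ denote differentiation along $\Phi^0$, so $\partial\theta=1$ for every clock. The derivative of a coordinate of $\pi^\mu_kx$ is a polynomial in $\pi^\mu_kx$ of the same weight. Hence $\cL=\partial-A$ maps $\cA_\lambda\otimes X^A_\lambda$ into itself. On formal expressions it is the sum of three commuting, locally nilpotent operators: differentiation of monomials along $F^0-S$, differentiation of clocks, and $\lambda-A$. Thus $\cL$ is locally nilpotent.

It also is onto. Indeed, let $f$ be one of the above products times a vector, let $j<k$ be two rays present in its monomial, and put $\theta=\theta^\lambda_{jk}$. Then the finite sum
$$
g=\sum\nolimits_{n\ge0}\frac{(-1)^n\theta^{n+1}}{(n+1)!}\,\cL^nf
$$
obeys the rule, and $\cL g=f$.

\step{Step III}{Construction of $H$.}
Seek the components of $H$ in the form $x_\lambda+g_\lambda(x)$ with $g_\lambda\in\cA_\lambda\otimes X^A_\lambda$, in order of increasing $\re\lambda$. The conjugacy equation $\partial H=F\circ H$ reads $\cL g_\lambda=P_\lambda\circ H-P^0_\lambda$. Its right side involves only components already found, and lies in $\cA_\lambda\otimes X^A_\lambda$. Step II provides $g_\lambda$. The resulting map is continuous and unitriangular, hence a homeomorphism.
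\end{proof}

\begin{lem}\label{lemjoin}
Let $F=F'\times F''$ and $G=G'\times G''$ be normal. In each product, let every eigenvalue of the first factor have a smaller argument than every eigenvalue of the second. If $F'\approx G'$ and $F''\approx G''$, then $F\approx G$.
\end{lem}

\begin{proof}
Regard $Q'=Q^{F'}$, $Q''=Q^{F''}$ as subsets of $Q=Q^F$. The projections $\pi':Q\setminus Q''\to Q'$ and $\pi'':Q\setminus Q'\to Q''$ commute with the traces. The difference $\varrho'-\varrho''$ of the heights of the factors descends to a continuous map $\Delta:Q\to[-\infty,\infty]$, equal to $\infty$ on $Q'$ and to $-\infty$ on $Q''$. The map $(\pi',\pi'',\Delta)$ identifies the rest of $Q$ with $Q'\times Q''\times\R$. By Lemma \ref{lemheight}, the heights can be chosen so that $\Delta$ increases along the trace at a rate between two positive constants.

Let $\langle q',q'',s\rangle$ be the point reached from $(q',q'',0)$ after time $s$. These are global coordinates on $Q\setminus(Q'\cup Q'')$. By compactness, $\langle q_n',q_n'',s_n\rangle\to q'\in Q'$ if and only if $s_n\to\infty$ and $\varphi_{s_n}q'_n\to q'$. The analogous criterion holds at $Q''$, with $s_n\to-\infty$. Introduce the same coordinates for $G$.

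Lemma \ref{lemtrace} yields trace equivalences $f'$, $f''$ of the factors, with time changes $\sigma'$, $\sigma''$. Extend them by
$$
f\langle q',q'',s\rangle=\left\{\begin{array}{ll}
\langle f'(q'),f''(q''),\sigma'(q',s)\rangle&\mbox{if }s\ge0\,,\\
\langle f'(q'),f''(q''),\sigma''(q'',s)\rangle&\mbox{if }s\le0\,.
\end{array}\right.
$$
Then $f$ is a bijection that preserves directed orbits. It is continuous, at $Q'\cup Q''$ by the criterion just noted. Thus $f$ is a trace equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemma \ref{lemsplit}, assume that $F$, $G$ are normal and equal the products of their restrictions. Then (ii)$\Rightarrow$(i) follows from Lemma \ref{lemjoin} by induction.

To prove (i)$\Rightarrow$(ii), let $Q_k\subset Q^F$ correspond to the $k$-th ray $\omega_k$. For every point of $Q_k$, the forward and backward limit sets coincide. This follows from (\ref{eq41}), since the traces of $F_{[k]}$ and $\ol{\omega_k}F_{[k]}$ are equivalent by Lemma \ref{lemtrace}. For any other point, let $j<k$ be the first and last rays on which it has a non-zero component. Comparing heights shows that its forward limit set lies in $Q_j$ and its backward limit set in $Q_k$. Thus the sets $Q_k$ are the components of the set where both limit sets agree, and the connecting orbits determine their order. A trace equivalence therefore maps each $Q_k$ onto its counterpart for $G$, and Lemma \ref{lemtrace} gives (ii). The final assertion follows from Section \ref{sec2}.
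\end{proof}

\section{Characterizing topological equivalence}\label{sec6}

Let $h$ be a positive local equivalence between linear fields $A$, $B$. In view of Theorem \ref{thmray}, what remains is to understand the nilpotent parts and the relations between the numbers $c_\omega$. For every ray let $\kappa_\omega$ be the maximal degree for $\ol\omega A_\omega$, so $\kappa_\omega=0$ precisely if $A_\omega$ is diagonalizable. Put
$$
t_\omega(s)=\ol\omega\bigl(is-\kappa_\omega\log(1+|s|)\bigr)\,,\qquad
\vartheta_\omega(t)=\re\omega t+\kappa_\omega\log(1+|t|)\,.
$$
With $\lambda$ ranging over the eigenvalues of $A_\omega$, for all $u\in E^A_\omega$ and $\delta\ge0$,
\begin{align}
|\Phi_tu|&\le C|u|\sum\nolimits_\lambda e^{|\lambda|\vartheta_\omega(t)}\,,\label{eq61}\\
\vartheta_\omega\bigl(t_\omega(s)-\delta\ol\omega\bigr)&\le-\delta+\kappa_\omega\log(1+\delta)+\kappa_\omega\log(1+\kappa_\omega)\,.\label{eq62}
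\end{align}
Fix $u_\omega\in E^A_\omega\setminus\{0\}$ as follows. If $\kappa_\omega=0$, take an eigenvector. Otherwise let both $u_\omega$ and $h(u_\omega)$ have maximal degree, which is an open and dense condition near $0$. Let $C_1=1+\max_\omega\kappa_\omega\log(1+\kappa_\omega)$, and fix a small closed ball $U_0\subset U$ about $0$. By (\ref{eq61}), the $u_\omega$ can be taken so small that every sum of vectors $\Phi_{z_\omega}u_\omega$ over distinct rays, with $\vartheta_\omega(z_\omega)\le C_1$, lies in $U_0$.

The first lemma says that $h$ respects the logarithmic lag in $t_\omega$, up to a bounded error. It plays the role that the bounded time changes play in \cite[Secs.\ 4, 5]{BW}.

\begin{lem}\label{lemlag}
There exist $\varepsilon,C>0$ with the following property: If $|\Phi_{t_\omega(s)}z|\le\varepsilon$ for all $s$ between $0$ and $s_1$, then the path $\gamma(s)=\Phi_{t_\omega(s)}(u_\omega+z)$ from $0$ to $s_1$ satisfies $|T^h(\gamma)-c_\omega T(\gamma)|\le C$.
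\end{lem}

\begin{proof}
Multiplying $A$, $B$ by constants, assume $\omega=c_\omega=1$, and drop the index. Then $A_1$, $B_1$ are similar and so have the same maximal degree $\kappa$. Consider $s_1>0$; the other case is symmetric. Let $\tau(s)$ be the value of $T^h$ on $\gamma|_{[0,s]}$, and write $\gamma_0$, $\tau_0$ when $z=0$.

By (\ref{eq41}), $\gamma_0$ is asymptotic to the periodic path $\eta(s)=e^{i(s+\kappa\pi/2)S}v(u)$. Hence $\tau_0(s)/s\to i$ by Theorem \ref{thmray}(ii). The path $h\circ\eta$ lies in the orbit of $w=v(h(u))$. For $\kappa=0$ this is clear. For $\kappa>0$ it holds because $[h(\gamma_0(s))]$ approaches both the projection of $h\circ\eta$ and the closed trace orbit of $[w]$.

Pick $\mu$ with $w_\mu\ne0$, and a functional $\ell$ with $\ell(w)=1$ that vanishes on all generalized eigenspaces of $B$ except $X^B_\mu$. Since $\ell(\Psi_tw)=e^{\mu t}$, the function $\ell(h(\eta(s)))$ has a continuous logarithm of the form $i\mu s+O(1)$. Choose $\delta>0$ so that
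$$
|x-\eta(s)|\le\delta\quad\Longrightarrow\quad\left|\frac{\ell(h(x))}{\ell(h(\eta(s)))}-1\right|\le\frac12\,.
$$
For every $y$, the polynomial $e^{-\mu t}\ell(\Psi_ty)$ has degree at most $\kappa\mu$. For $y=h(u)$ it is monic of exactly that degree. Hence there is an $R>1$ so that, for all $y$ near $h(u)$,
$$
\bigl|e^{-\mu t}t^{-\kappa\mu}\ell(\Psi_ty)-1\bigr|\le{\textstyle\frac12}\qquad\forall\,|t|\ge R\,.
$$
Now take continuous logarithms in $\ell(h(\gamma(s)))=\ell(\Psi_{\tau(s)}h(u+z))$. Consider any interval on which $|\gamma-\eta|\le\delta$ and $\im\tau\ge R$. There $0<\arg\tau<\pi$, and so
\begin{equation}\label{eq63}
\bigl|\re\tau(s)+\kappa\log|\tau(s)|\bigr|\le C_0\,,\qquad
|\im\tau(s)-\im\tau(s')-(s-s')|\le C_0\,,
\end{equation}
with $C_0$ independent of the interval and of $z$.

Choose $s_0$ so that $|\gamma_0-\eta|\le\delta/2$ on $[s_0,\infty[$ and $\im\tau_0(s_0)>R+C_0+1$. Then choose $\varepsilon\le\delta/2$ so small that $|\tau-\tau_0|\le1$ on $[0,s_0]$. By (\ref{eq63}), there can be no first $s\in[s_0,s_1]$ with $\im\tau(s)=R$. Thus (\ref{eq63}) holds throughout $[s_0,s_1]$. It gives $\im\tau(s)=s+O(1)$, and then $\re\tau(s)=-\kappa\log(1+s)+O(1)$.
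\end{proof}

The next lemma combines this estimate with the classical method of following large polygons in a leaf \cite{CKP,Il}; compare also \cite{Or}.

\begin{lem}\label{lemsiegel}
Let $A$ be of Siegel type. Then there is an $\R$-linear map $g:\C\to\C$ with $g(i\ol\omega)=c_\omega i\ol\omega$ for every ray $\omega$. If some $\kappa_\omega$ is positive, then all $c_\omega$ are equal.
\end{lem}

\begin{proof}
The argument uses closed curves depending on a large parameter $n$. All $O(1)$ terms are uniform in $n$.

\step{Step I}{Sides and links.}
Given a set of rays and {\em base times\/} $b_\omega\in\C$, let $x=\sum\Phi_{-b_\omega}u_\omega$ and $\Theta_\omega(t)=\vartheta_\omega(t-b_\omega)$. Identify curves in $\C$ with leaf paths via $t\mapsto\Phi_tx$. A {\em side\/} of type $\omega$ is an arc $b_\omega+t_\omega(s)$, $-s^-\le s\le s^+$, with $s^\pm\ge0$, on which $\Theta_\nu\le-D$ for all other rays $\nu$ in the set. Here $D$ is fixed so large that, by (\ref{eq61}), Lemma \ref{lemlag} applies to both halves of the arc. The time of a side is
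\begin{equation}\label{eq64}
T_\omega=i\ol\omega(s^++s^-)-\kappa_\omega\ol\omega\log\frac{1+s^+}{1+s^-}\,,
\end{equation}
and the value of $T^h$ on it is $c_\omega T_\omega+O(1)$.

A {\em link\/} is a segment of length $O(1)$ that joins end points of two sides, and whose distance from all base times tends to $\infty$ with $n$. On a link each $\Theta_\omega$ is affine up to $o(1)$, and hence at most $C_1$ by (\ref{eq62}). Thus links belong to a compact family of leaf paths in $U_0$, and $T^h=O(1)$ on them. By Lemma \ref{lemloop}, every closed curve made of a fixed number of sides and links satisfies
\begin{equation}\label{eq65}
\sum T_\omega=O(1)\,,\qquad\sum c_\omega T_\omega=O(1)\,.
\end{equation}

\step{Step II}{The origin is interior to the convex hull of the rays.}
In this case there are $a_\omega>0$ with $\sum a_\omega i\ol\omega=0$. For any such choice, the vectors $na_\omega i\ol\omega$ are the counterclockwise edges of a convex polygon with outer normals $\ol\omega$. Put $b_\omega$ on its edge, at distance at least $\sqrt n$ from both ends.

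In the disc of radius $n^{1/4}$ about a vertex, the two functions $\Theta$ of the adjacent edges are affine up to $o(1)$. The two curves $b_\omega+t_\omega(\cdot)$ are within $o(1)$ of the zero lines of these affine functions, and those lines are parallel to the edges at distance $O(\log n)$. Stop both curves at a large fixed distance before the lines meet, and join the end points by a link. The arcs so obtained are sides. Inside the discs this follows from the affine approximation. Elsewhere, and for non-adjacent edges, the distance to the line of the other edge is at least a constant times $n^{1/4}$, which dominates all logarithmic terms.

Dividing (\ref{eq65}) by $n$ gives $\sum a_\omega c_\omega i\ol\omega=0$. The positive relations form a non-empty open subset of the space of all real relations between the vectors $i\ol\omega$. Hence $g$ exists, and (\ref{eq65}) yields $\sum(c_\omega T_\omega-g(T_\omega))=O(1)$. Now assume $\kappa_\nu>0$. Put $b_\nu$ at distance $\sqrt n$ from one end of its edge, and all other base times at midpoints. By (\ref{eq64}),
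\begin{equation}\label{eq66}
\kappa_\nu\bigl(c_\nu\ol\nu-g(\ol\nu)\bigr)\log n=O(1)\,.
\end{equation}
Thus $g$ agrees with multiplication by $c_\nu$ at both $\ol\nu$ and $i\ol\nu$, hence everywhere, and all $c_\omega$ are equal.

\smallskip

In the remaining cases, $0$ is on the boundary of the convex hull. Assume without loss of generality that $\pm1$ are rays, indexed simply by $\pm$, and that every other ray $\nu$ has $\im\nu>0$. Let $b_+=0$ and $b_-=-n$.

\step{Step III}{The boundary case with $\kappa=\kappa_++\kappa_->0$.}
At imaginary part $s$, the curves of types $\pm$ are a horizontal distance $n-\kappa\log(1+|s|)$ apart. Stop them at imaginary parts $\pm s_n$, where this distance equals a large constant. By (\ref{eq62}) this yields two sides, joined by two horizontal links, with $T_\pm=\pm2is_n$. Since $s_n$ grows exponentially in $n$, (\ref{eq65}) gives $c_+=c_-=:c$.

Given another ray $\nu$, cut the strip $-n\le\re t\le0$ from below by an edge of direction $i\ol\nu$, both of whose ends have imaginary part between $-Cn$ and $-n$. Put $b_\nu$ at the midpoint of this edge, treat the two vertices as in Step II, and keep the upper link. The arcs of types $\pm$ are still sides, because the linear part of $\Theta_\nu$ decreases linearly along them while all corrections are logarithmic. Now (\ref{eq65}) gives $(c_\nu-c)T_\nu=O(1)$, so $c_\nu=c$. Let $g(t)=ct$.

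\step{Step IV}{The boundary case with $\kappa_+=\kappa_-=0$.}
Using only the rays $\pm1$, let $\xi_n(s)$ be the value of $T^h$ on the segment from $is$ to $is-n$. For fixed $n$ these paths lie in a compact family in $U_0$, so $\xi_n$ is bounded. Lemmas \ref{lemloop} and \ref{lemlag}, applied to rectangles, give
$$
(c_+-c_-)is+\xi_n(s)-\xi_n(0)=O(1)
$$
uniformly in $s\ge0$ and $n\ge D$. Hence $c_+=c_-=:c$ and $\xi_n(s)=\xi_n(0)+O(1)$. If there are no other rays, let $g(t)=ct$.

Otherwise, add an edge of type $\nu$ as in Step III, now with $b_\nu$ anywhere on it at distance at least $\sqrt n$ from both ends. Close the curve by the segment from $is$ to $is-n$. As $s\to\infty$, the $E^A_\nu$-component tends to $0$ on this segment, so $T^h$ equals $\xi_n(s)+o(1)$ there. For sufficiently large $s$, therefore,
$$
T_\nu+T_++T_--n=O(1)\,,\qquad c_\nu T_\nu+c(T_++T_-)+\xi_n(0)=O(1)\,.
$$
Since $T_\pm\in i\R$, it follows that
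\begin{equation}\label{eq67}
\re T_\nu=n+O(1)\,,\qquad(c_\nu-c)T_\nu=-\xi_n(0)-cn+O(1)\,.
\end{equation}
If $b_\nu$ is the midpoint then $T_\nu=ni\ol\nu/\im\nu+O(1)$. Hence $\zeta=(c_\nu-c)i\ol\nu/\im\nu$ is independent of $\nu$, and $-\xi_n(0)-cn=\zeta n+O(1)$. The map $g(t)=ct+\zeta\,\re t$ has the required property. Moreover, (\ref{eq67}) now reads $c_\nu T_\nu-g(T_\nu)=O(1)$ for every position of $b_\nu$. Moving $b_\nu$ to distance $\sqrt n$ from one end yields (\ref{eq66}), and the proof ends as in Step II.
\end{proof}

The two remaining lemmas concern singular generators, and they assume (\ref{eq11}). They use {\em cores}, a standard tool in real time \cite{BW1,Ku,La1}. Given a nilpotent operator $N$, let each Jordan block carry the irreducible representation of $SL_2(\C)$ in which $N$ is the raising operator. Denote the lowering and weight operators by $M$ and $H$. The identity
$$
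\begin{bmatrix}1&t\\0&1\end{bmatrix}=
\begin{bmatrix}1&0\\1/t&1\end{bmatrix}
\begin{bmatrix}0&1\\-1&0\end{bmatrix}
\begin{bmatrix}1/t&0\\0&t\end{bmatrix}
\begin{bmatrix}1&0\\1/t&1\end{bmatrix}
$$
yields $e^{tN}=e^{M/t}Wt^{-H}e^{M/t}$ with a fixed invertible $W$. Let the {\bf core} $Z$ of $N$ be the sum of the weight spaces of non-negative weight, and let $Z^+$ be the sum of those of positive weight. The factorization has two immediate consequences:
\begin{enumerate}
\item[(a)] If $x_n\to x$, $|t_n|\to\infty$, and $e^{t_nN}x_n$ is bounded (or tends to $0$), then $x\in Z$ (or $x\in Z^+$).
\item[(b)] If $x\in Z$ (or $x\in Z^+$), then $e^{tN}e^{-M/t}x$ is bounded (or tends to $0$) as $|t|\to\infty$.
\end{enumerate}
Both spaces are invariant, and $\ker N\subset Z$. A block of size $m$ contributes a block of size $\lceil m/2\rceil$ to $Z$ and one of size $\lfloor m/2\rfloor$ to $Z^+$.

\begin{lem}\label{lemnil}
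If $\Phi\sim\Psi$ then $A_0$, $B_0$ are similar.
\end{lem}

\begin{proof}
Use induction on $d$. Note that $h(\ker A)=\ker B$, so assume $A\ne0$. Since $\ol{B_0}$ is similar to $B_0$, assume also that $h$ is positive. Then $\dim X^A_0=\dim X^B_0$ by Theorem \ref{thmray}, which settles the case $A_0=0$. Otherwise the core $Z_A$ of $A_0$ is a proper subspace of $X$.

Let $x\in Z_A\setminus\ker A$, and for large $|t|$ put $y(t)=e^{-M/t}x$ and $\tau(t)=\tau_{y(t)}(t)$. As $|t|\to\infty$, observe that $h(y(t))\to h(x)$, that $|\tau(t)|\to\infty$ by (\ref{eq21}), and that $\Psi_{\tau(t)}h(y(t))$ is bounded by (b). On every large circle $\tau$ is homotopic to $\tau_x$ in $\C\setminus\{0\}$, so it attains every argument. If $h(x)_\mu\ne0$ for some $\mu\ne0$, then choosing $\mu\tau(t)\in\R^+$ would contradict boundedness. Hence $h(x)\in X^B_0$, and $h(x)\in Z_B$ by (a). By symmetry, $h(Z_A)=Z_B$.

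By (a) and (b), a point $x\in Z_A$ lies in $Z_A^+$ precisely if $\Phi_{t_n}x_n\to0$ for some $x_n\to x$ and some $t_n$. Thus $h(Z^+_A)=Z^+_B$ as well. By induction, the restrictions of $A$, $B$ to their cores are similar, as are their restrictions to $Z^+_A$, $Z^+_B$. With $n_m$ denoting the number of nilpotent blocks of size $m$, the sums $n_m+n_{m+1}$ therefore agree for $A$ and $B$, for every $m\in\N$. Downward induction on $m$ completes the proof.
\end{proof}

\begin{lem}\label{lemclock}
Let $h$ in {\rm (\ref{eq11})} be positive. If $A_0\ne0$ then all $c_\omega$ are equal.
\end{lem}

\begin{proof}
For opposite rays, equality follows from Lemma \ref{lemsiegel}. Consider rays $\omega_1\ne\pm\omega_2$, with numbers $c_1$, $c_2$ and small eigenvectors $e_1$, $e_2$, and let $E=E^A_{\omega_1}\oplus E^A_{\omega_2}$. The sector $\Sigma=\{t:\re\omega_1t\le0,\ \re\omega_2t\le0\}$ has edges spanned by unit vectors $a_k\in i\ol{\omega_k}\R$. Let $P$ be the projection onto $X^B_0$. For $p\in\ker A$ and $z\in E$, the orbit of $p+z$ has $p$ in its closure. Since all orbits of a nilpotent generator are closed sets,
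\begin{equation}\label{eq68}
Ph(p+z)=h(p)\qquad\forall p\in\ker A,\ z\in E\,.
\end{equation}

\step{Step I}{Reduction to blocks of size two.}
Let $Z^0_A=X^A_0$, let $Z^{j+1}_A$ be the core of $A$ restricted to $Z^j_A$, and do the same for $B$. Then $Ph(Z^j_A\oplus E)\subset Z^j_B$ for all $j$. Indeed, assume this for $j$ and take $x\in Z^{j+1}_A\oplus E$. If $Ax=0$ then $h(x)\in\ker B\subset Z^{j+1}_B$. Otherwise let $t_n\to\infty$ along the bisector of $\Sigma$. By (b), there are $x_n\to x$ in $Z^j_A\oplus E$ with $\Phi_{t_n}x_n$ bounded, so (\ref{eq21}) and (a) give $Ph(x)\in Z^{j+1}_B$.

Fix $j$ so that the largest block in $Z^j_A$ has size $2$. By Lemma \ref{lemnil}, $B^2=0$ on $Z^j_B$. Pick $u\in Z^j_A$ with $v=Au\ne0$, and let $\eta(z)=h(zv)$ for $z\in\C$.

\step{Step II}{Comparing $c_1$ and $c_2$.}
Given $|\zeta|=1$, let $x_n=\zeta u/n+e_1+e_2$, $y_n=Ph(x_n)$, and $\theta_n(t)=\tau_{x_n}(nt)/n$. By (\ref{eq68}), $y_n\to0$ and, locally uniformly for $t\in\Sigma$,
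\begin{equation}\label{eq69}
y_n+\theta_n(t)\,nBy_n=Ph(\Phi_{nt}x_n)\to\eta(\zeta t)\,.
\end{equation}
Consider the closed paths $s\mapsto\Phi_{sa_k}(zv+e_k)$, taken over one period. On them $T^h$ is continuous in $z$, with values in the countable set $\bigcup2\pi i\Z/\mu$, where $\mu$ ranges over the non-zero eigenvalues of $B$. Hence $T^h=c_kT$ on all of them. Split the path $s\mapsto\Phi_{sa_k}x_n$, $0\le s\le n$, into periods. All but $o(n)$ of the pieces are uniformly within $o(1)$ of such closed paths with $|z|\le1$. Therefore $\theta_n(a_k)\to c_ka_k$.

By (\ref{eq69}), $nBy_n$ converges to some $w\ne0$, and $\theta_n$ converges locally uniformly on $\Sigma$ to a map $\theta$ with
$$
\eta(\zeta t)=\theta(t)w\,,\qquad\theta(a_k)=c_ka_k\,.
$$
As a one-to-one limit of orientation-preserving embeddings, $\theta$ preserves orientation. The sectors $\zeta\Sigma$ overlap and cover $\C$, so $\eta$ takes its values in a single complex line. Identify that line with $\C$. Then $\eta$ is an orientation-preserving embedding fixing $0$, and so $\eta(e^{is})=e^{is+\chi(s)}$ with $\chi$ continuous and $2\pi$-periodic. Write $a_2=e^{i\delta}a_1$. Since $\eta(\zeta a_2)/\eta(\zeta a_1)=e^{i\delta}c_2/c_1$ for every $\zeta$, the function $\chi(s+\delta)-\chi(s)$ is constant, equal to a logarithm of $c_2/c_1$. Its mean is $0$, so $c_1=c_2$.
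\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Assume $A,B\ne0$, the other case being trivial. None of (i)--(iii) changes if $B$ is replaced by $\ol B$. For (iii), this is because conjugation reverses the order of the rays, while $\ol{B_{[k]}}$ is similar to a multiple of $B_{[k]}$.

\step{Step I}{Sufficiency.}
Clearly (i) implies $\Phi\sim\Psi$. So does (iii), by Theorem \ref{thmB} and Lemma \ref{lemtrace}, using any linear isomorphism between the kernels. Assume (ii). Then the non-zero eigenvalues can be numbered so that $g(i/\lambda_j)=i/\mu_j$ for an $\R$-linear bijection $g$. Let $\epsilon$ be the sign of $\det g$. The map $w\mapsto\epsilon\mu_jg(w/\lambda_j)$ sends $i$ to $\epsilon i$ and multiplies real parts by a positive constant. Via the exponential it induces a homeomorphism $h_j$ of $\C$ with $h_j(e^{\lambda_jt}z)=e^{\epsilon\mu_jg(t)}h_j(z)$. The product of the $h_j$ with an isomorphism of the kernels satisfies (\ref{eq11}).

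\step{Step II}{Necessity.}
Assume that $h$ is positive. By Theorem \ref{thmray} and Lemma \ref{lemnil}, each $A_\omega$ is similar to $c_\omega B_{\omega'}$, and $A_0$ is similar to $cB_0$ for every $c\ne0$. If all $c_\omega$ are equal, or if there are no rays, then (i) holds. Otherwise $A_0$, $B_0$ vanish by Lemma \ref{lemclock}, and two cases remain.

Suppose that one of the matrices, say $A$, is of Siegel type. By Lemma \ref{lemsiegel}, $A$ is diagonalizable, and hence so is $B$. The map $g$ of that lemma sends $i/\lambda$ to $i/\mu$, where $\mu=\lambda/c_\omega$ is the eigenvalue of $B$ corresponding to $\lambda$. Since opposite rays have the same $c_\omega$, there are at least three rays. Thus the numbers $i/\mu$ span $\C$ over $\R$, so $g$ is a bijection, and (ii) holds.

Suppose that $A$, $B$ both are of Poincar\'e type. Then $\bigoplus_\omega E^A_\omega$ consists of all points whose orbits have $0$ in their closure, and $h$ maps it onto its counterpart for $B$. Theorem \ref{thmB} gives $A_{[k]}\approx B_{[k]}$ for every $k$, and Theorem \ref{thmray} yields (iii).

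For invertible $A$, $B$, Lemmas \ref{lemnil} and \ref{lemclock} and the last restriction are not needed. The argument then applies to any local equivalence.
\end{proof}

\section{Two non-linear examples}\label{sec7}

This section shows that $\approx$ in Theorem \ref{thmB}(ii) can be replaced neither by holomorphic nor by plain topological equivalence. Given a homogeneous polynomial $P$ of degree $m\ge2$ on $\C^{d-1}$, consider the normal field
$$
F^P(x,z)=\bigl(x,mz+P(x)\bigr)\,,\qquad\mbox{with}\quad\Phi_t(x,z)=\bigl(e^tx,e^{mt}(z+tP(x))\bigr)\,.
$$
It has a single ray. Every non-zero point of $\{P=0\}\subset\C^d$ lies on a closed leaf path of constant norm and non-zero time. All other leaves in a ball about $0$ are simply connected, by the maximum principle. Hence every local equivalence between two such fields preserves the germ of $\{P=0\}$.

\begin{prop}\label{propex1}
Let $P(x)=x_2^4\,p(x_1/x_2)$, where $p$ is a monic quartic with simple roots. The fields $F^P$ on $\C^3$ all are positively equivalent, yet their foliations form uncountably many holomorphic equivalence classes.
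\end{prop}

\begin{proof}
The set $\{P=0\}$ consists of four planes through a line. The differential of a holomorphic equivalence preserves their cross-ratio, up to reordering. This proves the second assertion.

Given $p$, $\widetilde p$, choose a compactly supported homeomorphism $\beta$ of $\C$ that maps the roots of $p$ to those of $\widetilde p$ and is a translation near each root. Then $p/(\widetilde p\circ\beta)$ extends to a continuous function without zeros on the Riemann sphere, and so has a continuous fourth root $w$. With $\zeta=x_1/x_2$, the formula $\eta(x)=w(\zeta)(x_2\beta(\zeta),x_2)$ extends to a homeomorphism of $\C^2$ that commutes with complex scalars and satisfies $\widetilde P\circ\eta=P$. Thus $\eta\times{\rm id}_\C$ conjugates the two flows.
\end{proof}

Proposition \ref{propex1} disproves the conjecture of \cite{EL}. The second example uses MacLane's arrangement of eight lines in $\C P^2$. It has only double and triple points, and each of its lines contains a triple point. The following result is due to Rybnikov \cite{Ry}; see \cite[Sec.\ 3]{ACCM} for another proof.

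\begin{prop}\label{propry}
Consider the complements in $\C P^2$ of the ordered MacLane arrangement and of its complex conjugate. No isomorphism between their fundamental groups maps the homology class of the positive meridian of each line to that of the conjugate line.
\end{prop}

\begin{theorem}\label{thmchiral}
There is a homogeneous polynomial $P$ on $\C^3$ for which $F^P\not\approx\ol{F^P}$.
\end{theorem}

\begin{proof}
Let $\ell_1,\ldots,\ell_8$ be linear forms defining the MacLane lines. Add $j+2$ generic lines through a generic point of the $j$-th line, for each $j$. The enlarged arrangement has exactly one point of multiplicity $j+3$, and the $j$-th line is the only line through it that contains a triple point. Thus every incidence-preserving permutation fixes the eight original lines. Let $P$ be the product of all linear forms involved.

Assume $F^P\approx\ol{F^P}$, and take the global equivalence $h=f\times{\rm id}_\R$ of Lemma \ref{lemtrace}. Since $f$ preserves closed orbits, $h$ maps the union of hyperplanes $\{P=0\}\subset\C^4$ onto its conjugate. The number of hyperplanes through a point is the rank of the first homology of the local complement. The hyperplanes are the closures of the components of the set where this number is $1$. Hence $h$ maps hyperplanes onto hyperplanes. It preserves the dimensions of their intersections, so it maps $H_j=\{\ell_j=0\}$ onto $\ol{H_j}$ for $j\le8$.

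Choose $x$ with $P(x)=0\ne\ell_j(x)$. The loop $s\mapsto(e^{is}x,0)$, $0\le s\le2\pi$, generates the first homology of $\C^4\setminus H_j$. Its image avoids $\ol{H_j}$ and runs once, forward, around a closed trace orbit, necessarily of minimal period $2\pi$. Thus the form $\ol\ell_j$ with conjugate coefficients has winding number $1$ on it. Consequently, for every loop $\gamma$ avoiding $H_j$, the winding numbers of $\ell_j\circ\gamma$ and $\ol\ell_j\circ h\circ\gamma$ agree.

The map $(x,z)\mapsto(z,\ell_1(x),\C x)$ identifies $\C^4\setminus\bigcup_{j\le8}H_j$ with the product of $\C$, $\C\setminus\{0\}$, and the projective MacLane complement. The fundamental group of the last factor consists of the classes on which $\ell_1$ has winding number $0$. The winding numbers of $\ell_2,\ldots,\ell_8$ are the coordinates on its homology relative to the positive meridians. Thus $h$ induces an isomorphism that contradicts Proposition \ref{propry}.
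\end{proof}

Let $Y=F^P$ be as in Theorem \ref{thmchiral}. The fields $Y\times iY$ and $Y\times i\ol Y$ on $\C^8$ have the same linear part, and their corresponding restrictions are topologically equivalent. By Theorem \ref{thmB}, the fields themselves are not topologically equivalent, since either choice of orientation would force $Y\approx\ol Y$. Likewise, the products of $Y$ with the one-dimensional fields $\dot w=iw$ and $\dot w=-iw$ are not equivalent. Reversing the order of the rays, which is harmless for linear flows, can therefore change the topological type of a non-linear singularity.

\begin{rem}
Two questions are not answered here. Theorem \ref{thmB} reduces the Poincar\'e domain to fields with a single ray, but it does not list the classes of non-linear fields of that kind. As the last proof indicates, such a list would involve the topology of arbitrary line arrangements. Also, for singular generators Theorem \ref{thmA} concerns the global relation (\ref{eq11}) only.
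\end{rem}

\end{document}
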